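\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\St}{\mathrm{St}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{definition}
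\newtheorem{Rem}[equation]{Remark}

\begin{document}

\title{Limit multiplicities in characteristic $p$\\
and Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue of L\"uck's approximation theorem, with coefficients of
characteristic~$p$, for all groups of $S$-integral matrices over a global function field
of the same characteristic. The normalised Betti numbers of principal congruence covers
tend to one and the same limit along the powers of every ideal, along almost all primes,
and along almost all ideals. This limit is the infimum over all levels. As a consequence,
Hecke operators on modular symbols of arbitrary rank over $\BF_q[t]$ are asymptotically
invertible. In rank~$2$ we show for every function field, without exceptional levels, that
each Hecke eigenspace of Drinfeld cusp forms of weight~$2$ has density tending to zero.
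\end{abstract}

\tableofcontents

\section*{Introduction}

Much of what is known about classical modular forms of large level comes from limit
multiplicity theorems. DeGeorge and Wallach \cite{DW} showed that multiplicities, divided
by the index, converge in towers of coverings, and Serre \cite{SerreHecke} determined the
limit distribution of the eigenvalues of a Hecke operator. L\"uck \cite{Luck} found a
common explanation for such statements about kernels: for any matrix over an integral
group ring, the normalised ranks over $\mathbb{Q}$ converge along every residual chain of
finite quotients, and the limit does not depend on the chain.

Drinfeld modular forms, whose theory in arbitrary rank was founded by Basson, Breuer and
Pink \cite{BBP}, take values in a field of characteristic $p>0$. They again form finite
dimensional spaces with Hecke operators, and one would like to know how these operators
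behave as the level grows. But the classical proofs rest on an inner product and on
counting by traces. Here there is no Petersson product, and a trace sees a multiplicity
only modulo~$p$.

The same obstacle arises for L\"uck's theorem. The question whether normalised Betti
numbers modulo $p$ converge, and whether the limit depends on the chain (see
\cite[Question 2.1]{Kionke}), has been settled positively for special groups, for instance
for virtually torsion free amenable groups \cite{LLS} and for right-angled Artin groups
and some of their subgroups \cite{AOS}, \cite{FHL}. Along a single chain of $p$-power
index the limit exists by monotonicity \cite{Farber}, \cite{BLLS}. This does not compare
different chains, and it says nothing about quotients such as $\SL_r(\BF_{q^n})$.

The present paper treats congruence quotients in equal characteristic. Let $R$ be a ring
of $S$-integers in a global function field of characteristic~$p$, let $\Delta$ be
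\emph{any} subgroup of $\GL_r(R)$, and let $P$ be \emph{any} finitely generated module over
its group algebra in characteristic~$p$. Our main result, Theorem \ref{Thm:Main}, says
that the coinvariants under the principal congruence subgroups $\Delta(N)$ satisfy
\[
\frac{\dim P_{\Delta(N)}}{[\Delta:\Delta(N)]}\ \longrightarrow\
\inf_M\ \frac{\dim P_{\Delta(M)}}{[\Delta:\Delta(M)]}
\]
as $N$ runs through the powers of any proper ideal, through almost all primes, or through
almost all ideals. Thus there is a canonical limit multiplicity, and a computation at one
level bounds it from above. We use this for Hecke operators in arbitrary rank in Theorem
\ref{Thm:Hecke}. In rank~$2$ an additional argument removes all exceptional levels and
gives a rate (Theorem \ref{Thm:RankTwo}).

The idea comes from a feature of Drinfeld modular forms: the coefficient modules of higher
weight have the same characteristic as those of lowest weight, and they form algebraic
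families over the curve $\operatorname{Spec}R$. Along such a family a representation of
one level can be moved to any other level. The cost is controlled by counting the zeros of
a minor, which replaces the determinant estimate in \cite{Luck}. The closest earlier
argument known to us is that of Boschheidgen and Jaikin-Zapirain \cite{BJ}, who study
twisted $L^2$-Betti numbers in characteristic zero by reducing the twisting representation
modulo primes.

The results have three limitations. In the main theorem we cannot exclude a set of
exceptional levels of density zero. For $r\ge3$ the application to Hecke operators is
restricted to $\BF_q[t]$ and is stated for modular symbols; we do not prove a comparison
with the holomorphic forms of \cite{BBP}. Finally we bound eigenspaces and not generalised
eigenspaces, for which Theorem \ref{Thm:RankTwo} would be false.

\subsubsection*{Outline of this paper}

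Section \ref{Sec:Mult} fixes the notation and states the main theorem. In Section
\ref{Sec:Weight} we bound the jump of a multiplicity under specialisation, and deduce that
a fixed auxiliary level can be added to any large level at small cost (Proposition
\ref{Prop:Absorb}). This suffices to compare all congruence towers, which is done in
Section \ref{Sec:Towers}.

Section \ref{Sec:AlmostAll} deals with varying primes. The regular representation at a
prime of degree $n$ degenerates to a tensor product of $n$ Frobenius twists. Most summands
of this product contain a long run of trivial factors, and such summands lie in families
of small degree. This is the key point for Proposition \ref{Prop:Average}, which completes
the proof of the main theorem.

The applications to Hecke operators follow in Section \ref{Sec:Hecke} for arbitrary rank
and in Section \ref{Sec:RankTwo} for rank~$2$.

\section{Normalised multiplicities}\label{Sec:Mult}

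Let $F$ be a global function field with full constant field $\BF_q$ of
characteristic~$p$. Let $S$ be a finite non-empty set of places and $R\subset F$ the ring
of functions without poles outside~$S$. Let $k$ be an algebraically closed field
containing~$\BF_q$. Tensor products and dimensions are over $k$ unless indicated
otherwise.

A \emph{level} is a non-zero proper ideal $N\subset R$, and its degree is
$\deg N:=\dim_{\BF_q}R/N$. We fix $r\ge1$ and a subgroup $\Delta<\GL_r(R)$, set
$G_N:=\GL_r(R/N)$, and let $\Delta(N)$ be the kernel of $\Delta\to G_N$. For a finitely
generated $k[\Delta]$-module $P$ we put
\begin{equation}\label{DefBeta}
\beta_N(P)\ :=\ \frac{\dim P_{\Delta(N)}}{[\Delta:\Delta(N)]}
\qquad\text{and}\qquad
\beta_\infty(P)\ :=\ \inf_N\beta_N(P).
\end{equation}

\begin{Def}\label{Def:Negligible}
A set of levels is called \emph{negligible} if
\begin{enumerate}
\item[(a)] for every finite set of primes, it contains only finitely many levels composed
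of these primes,
\item[(b)] its proportion among the primes of degree $n$ tends to $0$ for $n\to\infty$, and
\item[(c)] its proportion among all levels of degree $n$ tends to $0$ for $n\to\infty$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{Thm:Main}
For any finitely generated $k[\Delta]$-module $P$ and any $\epsilon>0$, all levels $N$
outside a negligible set satisfy
\[\beta_\infty(P)\ \le\ \beta_N(P)\ \le\ \beta_\infty(P)+\epsilon.\]
\end{Thm}

\begin{Cor}\label{Cor:Betti}
Let $Y$ be a finite connected CW-complex with a homomorphism $\pi_1(Y)\to\GL_r(R)$, and let
$Y_N\to Y$ be the covering associated to the kernel of $\pi_1(Y)\to G_N$. For any $i$ and
any $\epsilon>0$, the number $\dim H_i(Y_N,k)/\deg(Y_N/Y)$ lies within $\epsilon$ of its
infimum over all levels, except for a negligible set of~$N$.
\end{Cor}

\begin{proof}
Let $\Delta$ be the image of $\pi_1(Y)$, let $C_*$ be the cellular chain complex of the
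associated $\Delta$-covering, and set $P_i:=\coker(C_{i+1}\to C_i)$. The number in question
is $\beta_N(P_i)+\beta_N(P_{i-1})$ minus the number of $(i-1)$-cells of~$Y$. Now apply
Theorem \ref{Thm:Main} twice.
\end{proof}

It suffices to prove Theorem \ref{Thm:Main} for finitely presented modules. Indeed, choose
$M$ with $\beta_M(P)\le\beta_\infty(P)+\epsilon/2$. Keeping only a suitable finite set of
the relations of~$P$, we obtain a finitely presented module $P'$ which surjects onto $P$
and has the same $\Delta(M)$-coinvariants. Then $\beta_N(P)\le\beta_N(P')$ for all~$N$, and
$\beta_\infty(P')\le\beta_\infty(P)+\epsilon/2$.

So until the end of Section \ref{Sec:AlmostAll} we fix a presentation
$k[\Delta]^b\to k[\Delta]^a\to P\to0$. For any $k[\Delta]$-module $V$ it yields an exact
sequence
\begin{equation}\label{Presentation}
V^b\longrightarrow V^a\longrightarrow(P\otimes V)_\Delta\longrightarrow0.
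\end{equation}
The first map is given by a matrix of $k$-linear combinations of elements of a finite set
$\Sigma\subset\Delta$, which does not depend on~$V$.

By a \emph{representation} we mean a non-zero finite dimensional $k[\Delta]$-module~$V$.
Its \emph{normalised multiplicity} is
\[\beta(V)\ :=\ \frac{\dim(P\otimes V)_\Delta}{\dim V}\ \in\ [0,a].\]
We view representations of $G_N$ as representations of $\Delta$ and abbreviate the regular
one by $[N]:=k[G_N]$, with the convention $[R]:=k$. As $[N]$ is a sum of copies of
$k[\Delta/\Delta(N)]$, we have $\beta([N])=\beta_N(P)$.

\begin{Lem}\label{Lem:Basic}
Let $V$, $W$ be representations and $N$, $N'$ levels.
\begin{enumerate}
\item[(a)] If $V$ has a filtration with non-zero graded pieces $V_j$, then
\[\beta(W\otimes V)\ \le\ \sum_j\frac{\dim V_j}{\dim V}\cdot\beta(W\otimes V_j),\]
with equality if the filtration splits.
\item[(b)] If $V$ is a representation of $G_N$, then
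$\beta(W\otimes[N]\otimes V)=\beta(W\otimes[N])$.
\item[(c)] If every prime factor of $N'$ divides $N$, then
$\beta(W\otimes[N]\otimes[N'])\le\beta(W\otimes[N])$.
\item[(d)] We have $\beta(W\otimes[N]\otimes[N'])=\beta(W\otimes[N\cap N'])$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) holds because coinvariants are additive and right exact, and (b) because
$[N]\otimes V$ is a free $k[G_N]$-module. For (c) let $N''$ be the radical of~$N'$. The
kernel of $G_{N'}\twoheadrightarrow G_{N''}$ is a normal $p$-subgroup, so it acts trivially
on all composition factors of~$[N']$. These are therefore representations of~$G_N$, and (a)
and (b) apply. Finally $G_{N\cap N'}$ acts freely on $G_N\times G_{N'}$, which gives (d).
\end{proof}

\section{Varying the weight}\label{Sec:Weight}

The ring $R_k:=R\otimes_{\BF_q}k$ is a Dedekind domain; let $F_k$ be its quotient field.
For a non-zero ideal $\Fa\subset R_k$ we write $\deg\Fa:=\dim R_k/\Fa$.

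\begin{Def}
A \emph{weight module of degree $\le d$} is a module $L=L_0\otimes_{\BF_q}R_k$, where $L_0$
is a non-zero algebraic representation of $\GL_r$ over $\BF_q$ whose matrix coefficients
are polynomials of degree $\le d$.
\end{Def}

The group $\Delta<\GL_r(R_k)$ acts $R_k$-linearly on~$L$. For any non-zero proper ideal
$\Fa\subset R_k$ the quotient $L/\Fa L$ is a representation, and for any level $N$ the
quotient $L/NL$ is a representation of~$G_N$. For any representation $W$ we define the
generic multiplicity
\[\beta(W\otimes L)\ :=\
\frac{\rank_{R_k}(P\otimes W\otimes L)_\Delta}{\rank_{R_k}(W\otimes L)}.\]

\begin{Prop}\label{Prop:Spec}
There is a constant $c$, depending only on $a$ and $\Sigma$, such that for any
representation $W$, any weight module $L$ of degree $\le d$, and any non-zero proper ideal
$\Fa\subset R_k$ we have
\[0\ \le\ \beta(W\otimes L/\Fa L)-\beta(W\otimes L)\ \le\ \frac{cd}{\deg\Fa}.\]
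\end{Prop}

\begin{proof}
Choose an effective divisor $D$ supported in $S$ which bounds the poles of all entries of
all elements of~$\Sigma$, and set $c:=a\deg D$ and $n:=\rank_{R_k}(W\otimes L)$. By
\eqref{Presentation} the module $H:=(P\otimes W\otimes L)_\Delta$ is the cokernel of a
matrix over $R_k$ with $an$ rows, whose entries have poles bounded by~$dD$. Let $s\le an$
be the rank of this matrix. A non-zero minor of size $s$ has poles bounded by $sdD$, and
hence at most $cdn$ zeros, counted with multiplicity. By the elementary divisor theorem at
each maximal ideal, the torsion submodule $H'\subset H$ thus has dimension $\le cdn$. Since
$H/H'$ is projective, we have
\[\dim(P\otimes W\otimes L/\Fa L)_\Delta\ =\ \dim H/\Fa H
\ =\ \rank_{R_k}(H)\cdot\deg\Fa+\dim H'/\Fa H'.\]
Dividing by $n\deg\Fa$ yields both inequalities.
\end{proof}

It is essential that $c$ is independent of~$W$. We will also need the following form of a
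result of Bryant and Kov\'acs \cite{BK}.

\begin{Lem}\label{Lem:Free}
Let $M$ be a level, let $L:=R_k\oplus R_k^r$ be the sum of the trivial and the standard
weight module, and set $U:=L/ML$. For any $\eta>0$ there is an integer $K\ge1$ such that
$U^{\otimes K}$ has a $k[G_M]$-free direct summand of dimension
$\ge(1-\eta)\dim U^{\otimes K}$.
\end{Lem}

\begin{proof}
Set $g:=|G_M|$ and $V:=(R_k/MR_k)^r$. As $V$ is faithful and $k$ is infinite, the dual of
$V$ contains a free orbit. Every function on this orbit is the restriction of a polynomial
of degree $<g$. Thus $[M]$ is a quotient of $\bigoplus_{j<g}V^{\otimes j}$, which is a
direct summand of $U^{\otimes g}$. Being free, this quotient splits off, say
$U^{\otimes g}=[M]\oplus U'$. Then $U^{\otimes gj}$ is the sum of a free module and
$U'^{\otimes j}$, and we can take $K=gj$ for large~$j$.
\end{proof}

\begin{Prop}\label{Prop:Absorb}
For any level $M$ and any $\epsilon>0$ there exists $n_0$, such that all representations
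$W$ and all levels $N$ of degree $\ge n_0$ satisfy
\[\beta(W\otimes[N])\ \le\ \beta(W\otimes[N]\otimes[M])+\epsilon.\]
\end{Prop}

\begin{proof}
Take $L$, $U$ and $K$ as in Lemma \ref{Lem:Free}, where $a\eta\le\epsilon/2$. For any
representation~$W'$, Lemma \ref{Lem:Basic} (b) and the two inequalities of Proposition
\ref{Prop:Spec} give
\begin{align*}
\beta(W'\otimes[N])\ =\ \beta(W'\otimes[N]\otimes L/NL)
&\ \le\ \beta(W'\otimes[N]\otimes L)+\frac{c}{\deg N}\\
&\ \le\ \beta(W'\otimes[N]\otimes U)+\frac{c}{\deg N}.
\end{align*}
Apply this to $W'=W\otimes U^{\otimes j}$ for all $0\le j<K$. With Lemma \ref{Lem:Basic}
(a) it follows that
\[\beta(W\otimes[N])\ \le\ \beta(W\otimes[N]\otimes U^{\otimes K})+\frac{cK}{\deg N}
\ \le\ \beta(W\otimes[N]\otimes[M])+a\eta+\frac{cK}{\deg N}.\]
So any $n_0\ge 2cK/\epsilon$ has the required property.
\end{proof}

\section{Congruence towers}\label{Sec:Towers}

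By Lemma \ref{Lem:Basic} (c) and (d) the sequence $\beta(W\otimes[N^n])$ is non-increasing
in~$n$. This is the monotonicity of \cite{Farber} and \cite{BLLS}. We can therefore define
\[\Phi_N(W)\ :=\ \lim_{n\to\infty}\beta(W\otimes[N^n]).\]

\begin{Prop}\label{Prop:Twist}
For any levels $N$ and $M$ we have $\Phi_N(k)=\Phi_N([M])$.
\end{Prop}

\begin{proof}
Let $\sigma$ run through the simple $k[G_M]$-modules. Proposition \ref{Prop:Absorb} and
Lemma \ref{Lem:Basic} (b) show that
\[\Phi_N(\sigma)\ \le\ \Phi_N(\sigma\otimes[M])\ =\ \Phi_N([M]).\]
On the other hand every $\sigma$ is a composition factor of~$[M]$. By Lemma \ref{Lem:Basic}
(a) the number $\Phi_N([M])$ is thus at most a weighted mean of the $\Phi_N(\sigma)$ in
which all weights are positive. Hence $\Phi_N(\sigma)=\Phi_N([M])$ for every~$\sigma$, and
in particular for $\sigma=k$.
\end{proof}

\begin{Thm}\label{Thm:Towers}
For any level $N$ we have $\lim_{n\to\infty}\beta_{N^n}(P)=\beta_\infty(P)$. More
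generally, $\beta_{N_i}(P)\to\beta_\infty(P)$ for any sequence of distinct levels $N_i$
composed of the prime factors of~$N$.
\end{Thm}

\begin{proof}
Let $N'$ be another level. For any $m\ge1$, Proposition \ref{Prop:Twist} and Lemma
\ref{Lem:Basic} (c) yield $\Phi_N(k)=\Phi_N([(NN')^m])\le\beta([(NN')^m])$. Therefore
$\Phi_N(k)\le\Phi_{NN'}(k)$. Conversely, the ideal $(NN')^n$ is contained in $N^n\cap N'$
and has the same prime factors. By Lemma \ref{Lem:Basic} (c) and (d) we thus have
$\beta([(NN')^n])\le\beta([N']\otimes[N^n])$, and so
$\Phi_{NN'}(k)\le\Phi_N([N'])=\Phi_N(k)$. By symmetry we conclude that
\[\Phi_N(k)\ =\ \Phi_{NN'}(k)\ =\ \Phi_{N'}(k)\ \le\ \beta_{N'}(P).\]
As $N'$ was arbitrary, the first assertion follows.

For the second, fix $\epsilon>0$ and a power $M$ of $N$ with
$\beta_M(P)\le\beta_\infty(P)+\epsilon$. Since $\deg N_i\to\infty$, Proposition
\ref{Prop:Absorb} and Lemma \ref{Lem:Basic} (c) show that for all large $i$ we have
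\[\beta([N_i])\ \le\ \beta([N_i]\otimes[M])+\epsilon\ \le\ \beta([M])+\epsilon
\ \le\ \beta_\infty(P)+2\epsilon.\qedhere\]
\end{proof}

\section{Almost all levels}\label{Sec:AlmostAll}

We now show that adding a random prime of large degree to the level hardly increases the
normalised multiplicity. Set $\kappa:=1/(2r^2)$.

\begin{Prop}\label{Prop:Average}
There exist constants $c'$ and $n_1$ with the following property. For any
representation~$W$, any level $M$, and any $n\ge n_1$, the mean of
$\beta(W\otimes[M]\otimes[\Fp])$ over all primes $\Fp\subset R$ of degree $n$ is at most
\[\beta(W\otimes[M])+c'n^{-\kappa}.\]
\end{Prop}

For the proof we need some notation. Any $\BF_q$-algebra homomorphism $x:R\to k$ determines
a maximal ideal of~$R_k$, and we write $L(x)$ for the reduction of a weight module $L$
modulo this ideal. Let $X_n$ be the set of those $x$ whose kernel has degree~$n$. Every
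prime of degree $n$ is the kernel of exactly $n$ elements of~$X_n$, which are the conjugates
$x_i:=x^{q^i}$ for $i\in\BZ/n\BZ$ of any one of them. By the prime number theorem for $F$ we
have $|X_n|\ge q^n/2$ for large~$n$.

Let $Y=(Y_{\mu\nu})$ be an $r\times r$ matrix of variables. The substitutions
$Y\mapsto Y\gamma$ turn
\[E\ :=\ R_k[Y]\big/\bigl(Y_{\mu\nu}^q:1\le\mu,\nu\le r\bigr)\]
into a weight module of rank $q^{r^2}$ and degree $\le r^2(q-1)$. It is graded, so the
constants form a trivial direct summand of rank~$1$. Let $E^{(i)}$ be obtained by composing
the underlying algebraic representation with the $q^i$-th power Frobenius of~$\GL_r$. This
is a weight module of degree $\le r^2(q-1)q^i$, and $E^{(i)}(x)=E(x_i)$.

The following filtration is standard; compare Bardoe and Sin \cite{BS}.

\begin{Lem}\label{Lem:Digits}
Let $x\in X_n$ have kernel $\Fp$, and let $\CF$ be the space of all functions
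$\Mat_r(R/\Fp)\to k$, with the action $(\gamma f)(Y)=f(Y\gamma)$. Then $\CF$ has a
$\Delta$-stable filtration whose associated graded module is
\[V(x)\ :=\ E(x_0)\otimes E(x_1)\otimes\dots\otimes E(x_{n-1}).\]
\end{Lem}

\begin{proof}
The algebra $\CF$ is generated by the functions $y_{\mu\nu,i}:=x_i(Y_{\mu\nu})$. For fixed
$i$ these transform linearly through $x_i(\gamma)$. We filter $\CF$ by the total degree in
all these generators. Since $y_{\mu\nu,i}^q=y_{\mu\nu,i+1}$, their $q$-th powers vanish in
the associated graded algebra, which is therefore a quotient of~$V(x)$. Both have dimension
$q^{nr^2}$, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Average}]
Abbreviate $W':=W\otimes[M]$. The functions supported on invertible matrices form a direct
summand of $\CF$ isomorphic to~$[\Fp]$, and the proportion of singular matrices is at most
$2q^{-n}$. Lemmas \ref{Lem:Basic} (a) and \ref{Lem:Digits} thus give
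\begin{equation}\label{Step1}
\beta(W'\otimes[\Fp])\ \le\ \beta(W'\otimes V(x))+2aq^{-n}.
\end{equation}

Set $\ell:=\lfloor\kappa\log_qn\rfloor$, which is $\ge1$ for large~$n$, and
$h:=\lfloor n/\ell\rfloor$. For $1\le j\le h$ let $B_j$ be the tensor product of the
$E(x_i)$ with $(j-1)\ell\le i<j\ell$. The grading splits it as $B_j=k\oplus B_j^+$.
Sorting by the first block in which the summand $k$ is chosen, we obtain
\[V(x)\ =\ V_0(x)\oplus V_1(x)\oplus\dots\oplus V_h(x),\]
where $V_0(x):=B_1^+\otimes\dots\otimes B_h^+\otimes\bigotimes_{h\ell\le i<n}E(x_i)$ and
\[V_j(x)\ :=\ B_1^+\otimes\dots\otimes B_{j-1}^+\otimes k\otimes
\bigotimes_{j\ell\le i<n}E(x_i)\qquad\text{for }1\le j\le h.\]
As $\dim B_j=q^{r^2\ell}\le\sqrt n$, we have
\begin{equation}\label{Step2}
\frac{\dim V_0(x)}{\dim V(x)}\ \le\ \bigl(1-n^{-1/2}\bigr)^h\ =\ O(n^{-\kappa}).
\end{equation}

Now fix $1\le j\le h$. The indices which occur in $V_j(x)$ are the residue classes
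$j\ell+i$ modulo $n$ for $0\le i<n-\ell$. Therefore
\[V_j(x)\ =\ L_j(x_{j\ell})\]
for a direct summand $L_j$ of the weight module
$E^{(0)}\otimes_{R_k}\dots\otimes_{R_k}E^{(n-\ell-1)}$. This summand is defined by
conditions on the grading which do not involve~$x$, and it is a weight module of degree
$\le r^2q^{n-\ell}$.

Let $\Fa\subset R_k$ be the product of the maximal ideals belonging to~$X_n$. The map
$x\mapsto x_{j\ell}$ permutes~$X_n$, so the mean of $\beta(W'\otimes V_j(x))$ over $X_n$ is
$\beta(W'\otimes L_j/\Fa L_j)$. Using Proposition \ref{Prop:Spec} first for $\Fa$ and then
for~$MR_k$, we find that
\begin{equation}\label{Step3}
\begin{aligned}
\beta(W'\otimes L_j/\Fa L_j)
&\ \le\ \beta(W'\otimes L_j)+2cr^2q^{-\ell}\\
&\ \le\ \beta(W'\otimes L_j/ML_j)+2cr^2q^{-\ell}
\ =\ \beta(W')+2cr^2q^{-\ell}.
\end{aligned}
\end{equation}
The last equality is Lemma \ref{Lem:Basic} (b), which applies because $W'$ has the tensor
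factor~$[M]$.

Finally we average \eqref{Step1} over~$X_n$. The dimensions of the $V_j(x)$ do not depend
on~$x$, and $q^{-\ell}\le qn^{-\kappa}$. So \eqref{Step2} and \eqref{Step3} yield the
desired bound, with constants independent of $W$ and~$M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Condition (a) of Definition \ref{Def:Negligible} holds by Theorem \ref{Thm:Towers}. Since
$\beta_N(P)\ge\beta_\infty(P)$ for all~$N$, Markov's inequality reduces (b) and (c) to
showing that the mean of $\beta_N(P)$ over the primes, respectively over the levels, of
degree $n$ tends to $\beta_\infty(P)$.

Fix $\epsilon>0$ and an integer $n_2\ge n_1$. By Theorem \ref{Thm:Towers} there is a
level~$M$, divisible by all primes of degree $\le n_2$, with
$\beta([M])\le\beta_\infty(P)+\epsilon$. For all $N$ of large degree we have
$\beta([N])\le\beta([M]\otimes[N])+\epsilon$ by Proposition \ref{Prop:Absorb}. It is thus
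enough to bound the mean of $\beta([M]\otimes[N])$ by $\beta([M])+\epsilon$ for large~$n$.
For primes this is Proposition \ref{Prop:Average}.

Now let $N$ be uniformly distributed among the levels of large degree~$n$. The number of
these is asymptotic to a positive constant times~$q^n$. Hence a given ideal $I$ divides $N$
with probability $O(q^{-\deg I})$. Moreover there are $O(q^d/d)$ primes of degree~$d$. The
probability that $N$ is divisible by a product of two primes, distinct or not, of the same
degree $>n_2$ is therefore $O(\sum_{d>n_2}d^{-2})=O(1/n_2)$.

Outside this event we have $N=N_0\Fp_1\cdots\Fp_s$, where all prime factors of $N_0$ have
degree $\le n_2$ and the $\Fp_i$ are primes of degrees $n_2<d_1<\dots<d_s$. If we condition
on $N_0$ and $(d_1,\dots,d_s)$, the $\Fp_i$ become independent and uniformly distributed.
Apply Proposition \ref{Prop:Average} successively to $\Fp_s,\dots,\Fp_1$, taking
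$W=[N_0\Fp_1\cdots\Fp_{i-1}]$ at the prime~$\Fp_i$. The conditional mean of
$\beta([M]\otimes[N])$ is then seen to be at most
\[\beta([M]\otimes[N_0])+c'\sum_id_i^{-\kappa}\ \le\ \beta([M])+c'\sum_id_i^{-\kappa},\]
where we have used Lemma \ref{Lem:Basic} (c). The sum on the right has expectation
$O(\sum_{d>n_2}d^{-1-\kappa})=O(n_2^{-\kappa})$. Altogether the mean of
$\beta([M]\otimes[N])$ is at most $\beta([M])+O(n_2^{-\kappa})$, with an implied constant
independent of $M$ and~$n$. Taking $n_2$ large finishes the proof.
\end{proof}

\section{Hecke operators in arbitrary rank}\label{Sec:Hecke}

From now on let $r\ge2$. For a field $K$ the \emph{Steinberg module} $\St(K)$ is the
reduced homology in degree $r-2$, with coefficients in~$k$, of the poset of non-zero proper
subspaces of~$K^r$. We abbreviate $\St:=\St(F)$. Fix a place $\infty$ of $F$ and let $A$ be
the ring of functions without other poles. By a \emph{weight} we mean a representation
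$V=L\otimes_{R_k}F_k$ of $\GL_r(F)$ coming from a weight module~$L$. For an arithmetic
group~$\Gamma$, the space of \emph{modular symbols} of weight $V$ is
$(\St\otimes V)_\Gamma$. We will use the following known facts.

\begin{Prop}\label{Prop:Known}
Let $\Gamma$ be the principal congruence subgroup, for a non-zero proper ideal of~$A$, in
the automorphism group of a projective $A$-lattice in~$F^r$.
\begin{enumerate}
\item[(a)] The $k[\Gamma]$-module $\St$ is finitely generated and stably free.
\item[(b)] If $r=2$, the space of Drinfeld cusp forms of weight $w\ge2$ for $\Gamma$ is
obtained from $(\St\otimes V)_\Gamma$ by extension of scalars, for a weight $V$ of
dimension $w-1$. Up to normalisation this is compatible with Hecke operators.
\item[(c)] If $A=\BF_q[t]$, then $\St$ is spanned by the $\GL_r(A)$-translates of the class
of the standard apartment.
\end{enumerate}
\end{Prop}

\begin{proof}
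By \cite[II.2.9]{SerreTrees} for $r=2$ and by \cite{BV} in general, the $\Gamma$-stable
simplices of the Bruhat--Tits building form a finite complex of finitely generated free
modules, whose only homology is $\St$ in the top degree. This implies (a). Part (b) is due
to Teitelbaum \cite{Teitelbaum}; for the Hecke action see \cite{BGP}. Part (c) is the
theorem of Ash and Rudolph \cite{AR} for Euclidean rings.
\end{proof}

For the rest of this section let $A=\BF_q[t]$. Fix an irreducible polynomial $v\in A$ and
an integer $0<i<r$, and take
\[R:=A[v^{-1}],\qquad \Delta:=\SL_r(R),\qquad \Gamma:=\SL_r(A).\]
Levels then correspond to the non-zero proper ideals of $A$ that are prime to~$v$. We write
$\Gamma(N):=\Gamma\cap\Delta(N)$.

Let $g$ be the diagonal matrix with $i$ entries $v$ and $r-i$ entries~$1$. Consider the
sets of $A$-lattices $\CL:=\Delta\cdot A^r$ and $\CL':=\Delta\cdot gA^r$, and the
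$\Delta$-equivariant map
\[T:\ k[\CL']\longrightarrow k[\CL],\qquad
\Lambda'\longmapsto\sum_{\Lambda\supset\Lambda',\ \Lambda/\Lambda'\cong(A/v)^i}\Lambda.\]
All $\Lambda$ in this sum lie in~$\CL$, because $\SL(\Lambda')$ permutes them transitively.
Both $\Gamma$ and $g\Gamma g^{-1}$ surject onto $\SL_r(R/N)$, so $\Delta(N)$ acts
transitively on $\CL$ and on~$\CL'$. Tensoring $T$ with $\St\otimes V$ and taking
$\Delta(N)$-coinvariants therefore yields the second arrow in
\[T_{v,i}:\ (\St\otimes V)_{\Gamma(N)}\ \xrightarrow[\ \sim\ ]{g}\
(\St\otimes V)_{g\Gamma(N)g^{-1}}\ \longrightarrow\ (\St\otimes V)_{\Gamma(N)}.\]
The composite is the \emph{Hecke operator} $T_{v,i}$. Its cokernel is
$(P\otimes V)_{\Delta(N)}$ for $P:=\St\otimes\coker T$. This $k[\Delta]$-module is finitely
generated, being a quotient of the module induced from the $k[\Gamma]$-module~$\St$.

We compute one level by a method going back to Lee and Szczarba \cite{LS}. In rank~$2$ and
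level one, reduction at a prime of degree one is also how de Vries \cite{deVries}, using
\cite{JP}, proves that Hecke operators are injective.

\begin{Lem}\label{Lem:Reference}
Choose $\alpha\in\BF_q$ with $v(\alpha)\ne0$, and set $M:=(t-\alpha)R$. Then
$\St_{\Gamma(M)}\cong\St(\BF_q)$ and $P_{\Delta(M)}=0$.
\end{Lem}

\begin{proof}
Let $\CO$ be the localisation of $R$ at~$M$. Intersecting a subspace of $F^r$ with $\CO^r$
and reducing modulo $M$ preserves dimensions and inclusions. It thus defines a
$\GL_r(\CO)$-equivariant map $\red:\St\to\St(\BF_q)$, which is a left inverse of the map
$\St(\BF_q)\to\St$ given by extension of scalars. Since
$\GL_r(A)=\Gamma(M)\cdot\GL_r(\BF_q)$, Proposition \ref{Prop:Known} (c) shows that
$\St(\BF_q)\to\St_{\Gamma(M)}$ is surjective. Hence $\red$ induces an isomorphism
$\St_{\Gamma(M)}\cong\St(\BF_q)$. As $g\in\GL_r(\CO)$, the same holds for
$g\Gamma(M)g^{-1}$.

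It follows that $s\otimes\Lambda\mapsto\red(s)$ identifies the $\Delta(M)$-coinvariants of
both $\St\otimes k[\CL]$ and $\St\otimes k[\CL']$ with $\St(\BF_q)$. Under these
identifications $T$ becomes multiplication by the number of $i$-dimensional subspaces
of~$(A/v)^r$. This number is $\equiv1$ modulo~$p$, so the cokernel $P_{\Delta(M)}$
vanishes.
\end{proof}

\begin{Thm}\label{Thm:Hecke}
For any $\epsilon>0$, all levels $N$ outside a negligible set and all weights $V$ satisfy
\[\dim_{F_k}\ker\bigl(T_{v,i}\bigm|(\St\otimes V)_{\Gamma(N)}\bigr)
\ \le\ \epsilon\cdot\dim_{F_k}(\St\otimes V)_{\Gamma(N)}.\]
\end{Thm}

\begin{proof}
By Proposition \ref{Prop:Known} (a) the dimension of $(\St\otimes V)_{\Gamma(N)}$ is
proportional to $\dim_{F_k}V$, and it is multiplied by the index on passing to a subgroup.
Comparing $N$ and the level $M$ of Lemma \ref{Lem:Reference} with~$NM$, we obtain
\[\dim_{F_k}(\St\otimes V)_{\Gamma(N)}\ =\
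\frac{q^{r(r-1)/2}}{|\SL_r(\BF_q)|}\cdot[\Delta:\Delta(N)]\cdot\dim_{F_k}V.\]
The kernel of $T_{v,i}$ has the same dimension as its cokernel. Writing
$V=L\otimes_{R_k}F_k$, Proposition \ref{Prop:Spec} and Lemma \ref{Lem:Basic} (b) show that
\begin{equation}\label{WeightBound}
\frac{\dim_{F_k}(P\otimes V)_{\Delta(N)}}{[\Delta:\Delta(N)]\cdot\dim_{F_k}V}
\ =\ \beta([N]\otimes L)\ \le\ \beta([N]\otimes L/NL)\ =\ \beta_N(P).
\end{equation}
(They apply because $P$ is in fact finitely presented, by Proposition \ref{Prop:Known}
(a).) Lemma \ref{Lem:Reference} implies that $\beta_\infty(P)=0$, so we conclude by Theorem
\ref{Thm:Main}.
\end{proof}

\section{All levels in rank two}\label{Sec:RankTwo}

Now let $r=2$, and let $F$ and $\infty$ be arbitrary. Fix a place $v\ne\infty$ whose
residue field has $Q$ elements, and take $S:=\{\infty,v\}$ and $\Delta:=\SL_2(R)$. Let
$\CT$ be the set of vertices of the Bruhat--Tits tree at~$v$, and let $T$ be the
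endomorphism of $k[\CT]$ which sends a vertex to the sum of its $Q+1$ neighbours. It acts
on
\[H(N)\ :=\ (\St\otimes k[\CT])_{\Delta(N)}.\]

By strong approximation both $\Delta$ and $\Delta(N)$ have two orbits on~$\CT$. Hence
$H(N)=\St_{\Gamma}\oplus\St_{\Gamma'}$, where $\Gamma$ and $\Gamma'$ are the principal
congruence subgroups of level $N\cap A$ for the lattices $A\oplus A$ and $A\oplus v$, with
$v$ viewed as a prime ideal of~$A$. By Proposition \ref{Prop:Known} this is a $k$-structure
on the Drinfeld cusp forms of weight $2$ for these two groups, and its dimension is a fixed
positive multiple of $[\Delta:\Delta(N)]$. The operator $T$ consists of the two Hecke
correspondences at $v$ between the summands.

\begin{Thm}\label{Thm:RankTwo}
There is a constant $C$, depending only on $F$, $\infty$ and $v$, such that all levels $N$
and all $\lambda\in k$ satisfy
\[\dim\ker\bigl(T-\lambda\bigm|H(N)\bigr)\ \le\
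C\cdot\frac{[\Delta:\Delta(N)]}{\sqrt{\deg N}}.\]
\end{Thm}

By \eqref{WeightBound} the same bound, multiplied by $\dim_{F_k}V$, then holds on
$(\St\otimes k[\CT]\otimes V)_{\Delta(N)}$ for any weight~$V$. For the proof we need a
property of binary forms in characteristic~$p$.

\begin{Lem}\label{Lem:Apolar}
Suppose that $m+1$ is a power of $p$ and that $m=(Q+1)h$ for an integer $h\ge1$. Let
$\ell_0,\dots,\ell_Q\in k^2$ be pairwise linearly independent. Then the subspaces
$\ell_\nu^{\,m-h+1}\cdot\Sym^{h-1}k^2$ together span a hyperplane in $\Sym^mk^2$.
\end{Lem}

\begin{proof}
For a basis $X,Y$ of $k^2$, the ideal $(X^{m+1},Y^{m+1})$ of the symmetric algebra is
independent of the basis, because $m+1$ is a power of~$p$. Multiplication modulo this ideal
defines a perfect pairing on $\Sym^mk^2$ with values in a line. In any basis the monomial
$X^iY^{m-i}$ is orthogonal to all monomials except $X^{m-i}Y^i$. Taking $X=\ell_\nu$, we
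see that the orthogonal complement of the $\nu$-th subspace consists of the multiples
of~$\ell_\nu^h$. The intersection of these complements is the line spanned by
$\prod_\nu\ell_\nu^h$.
\end{proof}

Set $P:=\St\otimes\coker(T-\lambda)$. By Proposition \ref{Prop:Known} (a) the module $\St$
is finitely presented over the stabiliser $\Delta_x$ of any vertex~$x$. Hence $P$ is
finitely presented, and we can choose $a$ and $\Sigma$ independently of~$\lambda$. Choose
representatives $x_1,x_2$ of the two $\Delta$-orbits in~$\CT$, and a finite set of
generators of $\St$ over each $k[\Delta_{x_\nu}]$. Let $a_0$ be the total number of these
generators.

\begin{Prop}\label{Prop:Tree}
Let $m=Q^{2j}-1$ for some $j\ge1$, and let $L:=\Sym^mR_k^2$. Then every representation $W$
satisfies $\beta(W\otimes L)\le a_0/(m+1)$.
\end{Prop}

\begin{proof}
Complete $F_k$ at a place above $v$ and adjoin a square root $\pi$ of a uniformiser of $F$
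at~$v$. We obtain a field $K=k((\pi))$ with valuation ring $\CO=k[[\pi]]$. Each vertex $x$
determines a homothety class of $\CO$-lattices in~$K^2$, which contains a unique lattice
$\Lambda_x$ of determinant~$\CO$. Set $L_x:=\Sym^m\Lambda_x$, so that
$\gamma L_x=L_{\gamma x}$ for all $\gamma\in\Delta$.

Let $\CI\subset(P\otimes W\otimes\Sym^mK^2)_\Delta$ be the sum of the images of
$\St\otimes x\otimes W\otimes L_x$ for all vertices~$x$. This is a finitely generated
$\CO$-module which spans the ambient $K$-vector space. We must therefore show that
\[\dim\CI/\pi\CI\ \le\ a_0\dim W.\]

Consider a vertex~$y$. For each neighbour $z$ of $y$ choose a basis $e_z,f_z$ of
$\Lambda_y$ such that $\pi^{-1}e_z,\ \pi f_z$ is a basis of~$\Lambda_z$. The $Q+1$ vectors
$e_z$ are pairwise linearly independent modulo $\pi\Lambda_y$. Single out one
neighbour~$x$, set $h:=m/(Q+1)$, and for $0\le i<h$ consider
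\[u_i\ :=\ \pi^{m-2i}\cdot e_x^{\,i}\,f_x^{\,h-i}\prod_{z\ne x}e_z^{\,h}\ \in\ \Sym^mK^2.\]
We examine this element at each of the vertices involved.
\begin{enumerate}
\item[(i)] It lies in $\pi L_y$, because $m-2i>0$.
\item[(ii)] It lies in $\pi L_z$ for each neighbour $z\ne x$. Indeed, $h$ of its linear
factors lie in $\pi\Lambda_z$ and the other $m-h$ lie in $\pi^{-1}\Lambda_z$, so that
$u_i\in\pi^{2(h-i)}L_z$.
\item[(iii)] It lies in $L_x$, and its class modulo $\pi$ is a non-zero multiple of
$(\pi^{-1}e_x)^i(\pi f_x)^{m-i}$. Indeed, for $z\ne x$ the vector $\pi e_z$ is congruent to
a unit times $\pi f_x$ modulo~$\pi\Lambda_x$.
\end{enumerate}
In $\coker(T-\lambda)$ we have the relation $x=\lambda y-\sum_{z\ne x}z$. By (i) and (ii)
the image of $\St\otimes x\otimes W\otimes u_i$ is thus contained in~$\pi\CI$. Write
$\ell_y$ for the class of $\pi f_x$ in $\Lambda_x/\pi\Lambda_x$. By (iii) the classes of the
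$u_i$ span $\ell_y^{\,m-h+1}\cdot\Sym^{h-1}(\Lambda_x/\pi\Lambda_x)$.

Now fix $x$ and let $y$ run through its neighbours. The vectors $\ell_y$ are pairwise
linearly independent. By Lemma \ref{Lem:Apolar} the subspaces just found span a hyperplane
$J_x\subset L_x/\pi L_x$, which is stable under~$\Delta_x$. It follows that $\CI/\pi\CI$ is
a quotient of
\[\bigoplus_{x\in\{x_1,x_2\}}
\Bigl(\St\otimes W\otimes\bigl((L_x/\pi L_x)/J_x\bigr)\Bigr)_{\Delta_x},\]
and this space has dimension at most $a_0\dim W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:RankTwo}]
The kernel has the same dimension as the cokernel $P_{\Delta(N)}$. With $m$ and $L$ as
above, Lemma \ref{Lem:Basic} (b) and Propositions \ref{Prop:Spec} and \ref{Prop:Tree} give
\[\beta_N(P)\ =\ \beta([N]\otimes L/NL)\ \le\ \beta([N]\otimes L)+\frac{cm}{\deg N}
\ \le\ \frac{a_0}{m+1}+\frac{cm}{\deg N}.\]
Choose $j\ge1$ such that $\sqrt{\deg N}\le Q^{2j}\le Q^2\sqrt{\deg N}$. The theorem then
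follows with $C:=a_0+cQ^2$.
\end{proof}

\begin{Rem}
Eigenspaces cannot be replaced by generalised eigenspaces in Theorem \ref{Thm:RankTwo}.
Take $A=\BF_q[t]$ and $v\ne(t)$. The proof of Lemma \ref{Lem:Reference} shows that $T^2=1$
on $H(tR)$. By Lemma \ref{Lem:Basic} (c) and (d), the only eigenvalues of $T$ on $H(t^nR)$
are then $\pm1$, for every~$n$. So in this tower the theorem says that the Jordan blocks of
$T$ have average length at least a positive constant times~$\sqrt n$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AR} A.~Ash and L.~Rudolph, The modular symbol and continued fractions in higher
dimensions, \emph{Invent. Math.} \textbf{55} (1979).

\bibitem{AOS} G.~Avramidi, B.~Okun and K.~Schreve, Mod $p$ and torsion homology growth in
nonpositive curvature, \emph{Invent. Math.} \textbf{226} (2021).

\bibitem{BS} M.~Bardoe and P.~Sin, The permutation modules for $\GL(n+1,\BF_q)$ acting on
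$\mathbb{P}^n(\BF_q)$ and $\BF_q^{n+1}$, \emph{J. London Math. Soc.} \textbf{61} (2000).

\bibitem{BBP} D.~Basson, F.~Breuer and R.~Pink, Drinfeld modular forms of arbitrary rank,
Parts I--III, preprints (2018); \emph{Mem. Amer. Math. Soc.} (2024).

\bibitem{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, On the growth of Betti
numbers in $p$-adic analytic towers, arXiv:1204.3298.

\bibitem{BGP} G.~B\"ockle, P.~M.~Gr\"af and R.~Perkins, A Hecke-equivariant decomposition
of spaces of Drinfeld cusp forms via representation theory, and an investigation of its
subfactors, arXiv:2103.13126.

\bibitem{BV} G.~B\"ockle and S.~Chinthalagiri Venkata, The unstable complex in
Bruhat--Tits buildings for arithmetic groups over function fields, arXiv:2603.09754.

\bibitem{BJ} J.~Boschheidgen and A.~Jaikin-Zapirain, Twisted $L^2$-Betti numbers of sofic
groups, arXiv:2201.03268.

\bibitem{BK} R.~M.~Bryant and L.~G.~Kov\'acs, Tensor products of representations of finite
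groups, \emph{Bull. London Math. Soc.} \textbf{4} (1972).

\bibitem{DW} D.~DeGeorge and N.~Wallach, Limit formulas for multiplicities in
$L^2(\Gamma\backslash G)$, \emph{Ann. of Math.} \textbf{107} (1978).

\bibitem{deVries} S.~de Vries, Traces of Hecke operators on Drinfeld modular forms for
$\GL_2(\BF_q[T])$, arXiv:2407.04555.

\bibitem{Farber} M.~Farber, Geometry of growth: approximation theorems for $L^2$
invariants, arXiv:dg-ga/9703014.

\bibitem{FHL} S.~P.~Fisher, S.~Hughes and I.~J.~Leary, Homological growth of Artin kernels
in positive characteristic, arXiv:2212.03187.

\bibitem{JP} K.~Joshi and A.~Petrov, On the action of Hecke operators on Drinfeld modular
forms, arXiv:1304.0101.

\bibitem{Kionke} S.~Kionke, The growth of Betti numbers and approximation theorems,
arXiv:1709.00769.

\bibitem{LS} R.~Lee and R.~H.~Szczarba, On the homology and cohomology of congruence
subgroups, \emph{Invent. Math.} \textbf{33} (1976).

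\bibitem{LLS} P.~Linnell, W.~L\"uck and R.~Sauer, The limit of $\BF_p$-Betti numbers of a
tower of finite covers with amenable fundamental groups, arXiv:1003.0434.

\bibitem{Luck} W.~L\"uck, Approximating $L^2$-invariants by their finite-dimensional
analogues, \emph{Geom. Funct. Anal.} \textbf{4} (1994).

\bibitem{SerreTrees} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{SerreHecke} J.-P.~Serre, R\'epartition asymptotique des valeurs propres de
l'op\'erateur de Hecke $T_p$, \emph{J. Amer. Math. Soc.} \textbf{10} (1997).

\bibitem{Teitelbaum} J.~Teitelbaum, The Poisson kernel for Drinfeld modular curves,
\emph{J. Amer. Math. Soc.} \textbf{4} (1991).

\end{thebibliography}

\end{document}
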